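\documentclass[a4paper,11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\definecolor{definecolor}{rgb}{0,0.1,0.55}
\def\define#1{\textbf{\textcolor{definecolor}{#1}}}

\title{A short proof that \texorpdfstring{$k$}{k}-irreducible triangulations are small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A triangulation of a surface is $k$-irreducible when its shortest non-contractible cycles have length $k$ and cover all of its edges. Delecroix, Fontaine and de Mesmay [\emph{SoCG 2026}] proved that such a triangulation of an orientable surface of genus $g$ has at most $966k^2g$ edges. We give a short and self-contained proof, with $882$ in place of $966$, based on exchanging pieces of shortest paths and on Euler's formula. The same proof covers all non-orientable surfaces.
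\end{abstract}

\section{Introduction}

A \define{triangulation} of a surface is an embedded simple graph whose faces are disks bounded by three edges. It is \define{$k$-irreducible} if no non-contractible closed walk has fewer than $k$ edges, and each edge lies on a non-contractible closed walk with exactly $k$ edges. These are the triangulations of edge-width $k$ in which no edge can be contracted without lowering the edge-width~\cite[Lemma~3.1]{Mel19}.

For $k=3$ one recovers the classical irreducible triangulations. Barnette and Edelson~\cite{BE89} showed that each surface has finitely many of them, and their size is linear in the genus by results of Nakamoto and Ota~\cite{NO95} and of Joret and Wood~\cite{JW10}. For general $k$, finiteness is due to Malni\v{c} and Nedela~\cite{MN95}, and Gao, Richter and Seymour~\cite{GRS96} bounded the number of edges by $k^{O(k)}g^2$, where $g$ is the genus. Delecroix, Fontaine and de Mesmay~\cite{DFM26} recently obtained the bound $966k^2g$ for orientable surfaces. Examples of Melzer~\cite[Section~6.2]{Mel19} show that this order of magnitude is the right one.

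The proof in~\cite{DFM26} turns the triangulation into a system of curves, which is in minimal position by a theorem of Schrijver~\cite{Sch91}. A case analysis in the universal cover then produces a filling family of short curves, from which $3g-1$ curves are extracted. Finally, crossings are counted with a treewidth bound for circle graphs due to Hickingbotham, Illingworth, Mohar and Wood~\cite{HIMW24}. We give a proof that stays in the triangulation and needs none of these steps. It does not need orientability either.

\begin{theorem}\label{th:main}
A $k$-irreducible triangulation of a surface of genus $g\ge 1$, orientable or not, has at most $882k^2g$ edges.
\end{theorem}

For non-orientable surfaces, a bound of this order was, to our knowledge, only available for the projective plane~\cite{DFM26}.

\subparagraph*{Triangulated disks.} We deduce Theorem~\ref{th:main} from a planar statement. Adapting a term of~\cite{DFM26}, we call a triangulated disk \define{geodesically covered} if each of its edges lies on a shortest path between two boundary vertices.

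\begin{theorem}\label{th:disk}
A geodesically covered triangulated disk of perimeter $p$ has at most $p^2-p+1$ vertices.
\end{theorem}

The reduction starts from the observation that each vertex is the only common point of two crossing non-contractible $k$-cycles. It follows that $g$ balls of radius $k$ cover the triangulation, and a breadth-first search from their centers cuts it into $O(g)$ geodesically covered disks of perimeter $O(k)$. In such a disk, we show that a vertex is determined by its distances to the boundary vertices, even when these are only known up to an additive constant. There are only $O(p^2)$ possibilities for this data.

\subparagraph*{Connections to distance patterns.} The last fact comes from the study of planar metrics. Li and Parter~\cite{LP19} introduced the \emph{pattern} of a vertex with respect to a face of degree $p$, which is equivalent to the \emph{profile} used below, and proved that a planar graph has $O(p^3)$ distinct patterns. Answering a question of Mozes, Wallheimer and Weimann~\cite{MWW22}, Fredslund-Hansen, Mozes and Weimann~\cite{FMW26} improved this to $O(p^2)$. Up to the constant, Proposition~\ref{pr:count} is their theorem, and we claim no novelty for it. We include a complete proof, in the spirit of the bound of Leclerc and Zelevinsky~\cite{LZ98} for weakly separated sets. What links this result to irreducible triangulations is Proposition~\ref{pr:distinct}.

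\subparagraph*{Related works.} The plan of cutting the surface into disks and counting inside each of them is that of~\cite{DFM26}. That article also bounds the number of crossings in certain systems of curves, a result that we do not reprove. For $k=3$, Lemma~\ref{le:crossing} is due to Sulanke~\cite[Theorem~1]{Sul06}; see also Boulch, Colin de Verdi\`ere and Nakamoto~\cite{BCN13}. The rerouting in its proof is a form of Thomassen's three-path condition~\cite{Tho90}. The way we cut the surface is a variant of the tree-cotree decomposition of Eppstein~\cite{Epp03} and of the tripod decomposition of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20}. None of these results is used as a black box.

\subparagraph*{Organization of the paper.} Section~\ref{S:prelim} fixes the notation. Section~\ref{S:reduction} derives Theorem~\ref{th:main} from Theorem~\ref{th:disk}, which is proved in Sections~\ref{S:distinct} and~\ref{S:count}. Section~\ref{S:nonorientable} comments on the non-orientable case.

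\section{Preliminaries}\label{S:prelim}

\subsection{Surfaces and triangulations}

Throughout, $S$ is a compact connected surface without boundary, other than the sphere. Its \define{genus} $g\ge1$ is its number of handles if it is orientable, and its number of crosscaps otherwise. Besides Euler's formula and the Jordan curve theorem, we use two textbook facts, valid in both cases (see~\cite{MT01} for background):
\begin{itemize}
\item the Euler characteristic satisfies $\chi(S)\ge 2-2g$;
\item a family of disjoint simple closed curves whose union does not disconnect $S$ has at most $g$ members.
\end{itemize}
For a graph embedded in $S$, a \define{side} of a face is an occurrence of an edge in its facial walk. Thus one edge may provide two sides of the same face.

We let $T$ be a $k$-irreducible triangulation of $S$. Since $T$ is simple, $k\ge3$. A \define{systole} is a non-contractible closed walk of length $k$ in $T$. Every systole is a simple cycle: at a repeated vertex it would split into two shorter closed walks, one of them non-contractible. If a systole passes through a vertex $v$, its two edges at $v$ divide the triangles around $v$ into two fans, called its \define{angles} at $v$.

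\subsection{Triangulated disks}

A \define{triangulated disk} is a loopless plane graph $D$ whose outer face is bounded by a cycle $b_0b_1\dots b_{p-1}$ and whose other faces are triangles. The $b_j$ are the \define{boundary vertices} and $p$ is the \define{perimeter}. We write $d$ for the graph distance in $D$, and call \define{geodesic arc} a shortest path of $D$ between two boundary vertices. The \define{profile} of a vertex $x$ is the function
\[
f_x(j)=d(x,b_j)-d(x,b_0),\qquad 0\le j\le p-1 .
\]

\begin{lemma}\label{le:exchange}
Suppose that a vertex $w$ lies on a shortest path from $x$ to $b$ and on a shortest path from $y$ to $a$. Then $d(x,a)-d(y,a)\le d(x,b)-d(y,b)$. If equality holds, then $w$ lies on a shortest path from $x$ to $a$.
\end{lemma}

\begin{proof}
Add the triangle inequalities $d(x,a)\le d(x,w)+d(w,a)$ and $d(y,b)\le d(y,w)+d(w,b)$. The right-hand sides sum to $d(x,b)+d(y,a)$. In case of equality, both inequalities are tight.
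\end{proof}

\section{From triangulations to disks}\label{S:reduction}

In this section we cut $T$ into a few small geodesically covered disks, and deduce Theorem~\ref{th:main} from Theorem~\ref{th:disk}.

\begin{lemma}\label{le:crossing}
Every vertex $v$ of $T$ lies on two systoles that cross at $v$ and have no other common vertex.
\end{lemma}

\begin{proof}
Among all angles at $v$ of all systoles through $v$, choose an angle $A$, of a systole $C$, with the fewest triangles. It has at least two triangles, as otherwise $C$ could be shortened across $A$. So some edge $e$ at $v$ lies strictly inside $A$. Let $C'$ be a systole containing $e$. By minimality of $A$, the other edge of $C'$ at $v$ is neither inside $A$ nor on $C$. Hence $C'$ crosses $C$ at $v$.

Suppose that $C$ and $C'$ share a second vertex $w$. Then $C$ consists of two paths $P_1,P_2$ from $v$ to $w$, and $C'$ of two such paths $Q_1,Q_2$, where $Q_1$ starts with $e$. Writing $\simeq$ for homotopy with fixed endpoints, we have $P_1\not\simeq P_2$ and $Q_1\not\simeq Q_2$. So if $P_i\simeq Q_i$ for some $i$, then $P_2\not\simeq Q_1$ and $P_1\not\simeq Q_2$. After swapping $P_1$ and $P_2$ if necessary, the closed walks $P_1Q_1^{-1}$ and $P_2Q_2^{-1}$ are therefore both non-contractible. Their lengths add up to $2k$, so both are systoles. The first one uses $e$ and an edge of $C$ at $v$, so it has an angle strictly contained in $A$, a contradiction.
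\end{proof}

\begin{lemma}\label{le:roots}
There is a set $R$ of at most $g$ vertices such that every vertex of $T$ is within distance $k$ of $R$.
\end{lemma}

\begin{proof}
Let $R$ be a maximal set of vertices at pairwise distances greater than $k$. Every vertex is within distance $k$ of $R$. For $v\in R$, let $C_v$ and $C'_v$ be the systoles given by Lemma~\ref{le:crossing}. Their vertices are within distance $k/2$ of $v$, so the sets $C_v\cup C'_v$ are pairwise disjoint. The arc $C'_v\setminus\{v\}$ leads from one side of $C_v$ to the other and avoids all the curves $C_w$, $w\in R$. Hence the union of these curves does not disconnect $S$, and $|R|\le g$.
\end{proof}

\begin{proposition}\label{pr:cut}
One can cut $S$ along a subgraph of $T$ into at most $6g-4$ geodesically covered triangulated disks, each of perimeter at most $6k+3$.
\end{proposition}

\begin{proof}
Join each vertex outside $R$ to one neighbor that is closer to $R$. This gives a spanning forest $F$ with $|R|$ trees, in which every path has length at most $2k$. Let $L\subseteq E(T)\setminus E(F)$ be inclusion-wise minimal such that every face of $F\cup L$ is an open disk with at most three sides in $L$. Such a set exists, because $E(T)\setminus E(F)$ has this property.

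\emph{Number of disks.} Let $N$ be the number of faces of $F\cup L$, and suppose that $N\ge2$. A forest does not disconnect $S$, so each face shares an edge of $L$ with a different face. If these two faces have $s$ and $s'$ sides in $L$, deleting this edge merges them into a disk with $s+s'-2$ sides in $L$. By minimality $s+s'-2>3$, which forces $s=3$. Thus $2|L|=3N$, and Euler's formula gives $\chi(S)=|R|-|L|+N=|R|-N/2$. Whether or not $N\ge 2$, we obtain
\begin{equation}\label{eq:faces}
N\le\max\bigl(1,\,2g-2\chi(S)\bigr)\le 6g-4 .
\end{equation}

\emph{Perimeters.} Delete vertices of degree one from $F\cup L$ until none is left, and call the result $H$. It still has $N$ faces, each an open disk with at most three sides in $L$, and its facial walks never backtrack. A walk in a forest that never backtracks is a path. So each facial walk consists of one, two or three edges of $L$, separated by paths of $F$, and has length at most $3(2k+1)$.

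\emph{Geodesic arcs.} Let $D$ be one of the triangulated disks obtained by cutting along $H$. A boundary edge of $D$ is itself a geodesic arc. Let $e$ be another edge of $D$, and $C$ a systole containing it. Being non-contractible, $C$ is not contained in a face of $H$. Following $C$ from $e$ in both directions until it reaches $H$ gives a walk in $D$ between boundary vertices. Suppose that $D$ contains a shorter walk with the same ends. The two walks are homotopic in the disk, so substituting one for the other in $C$ gives a non-contractible closed walk of length less than $k$, which is impossible. Hence $e$ lies on a geodesic arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:disk}]
By Euler's formula, a triangulated disk with $n$ vertices and perimeter $p$ has $2n-p-2$ triangles. For the $N$ disks of Proposition~\ref{pr:cut}, this is less than $2p^2$ by Theorem~\ref{th:disk}, and $p\le 6k+3\le 7k$. Since $T$ has $3/2$ times as many edges as triangles,
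\begin{equation}\label{eq:edges}
|E(T)|\le 3N(7k)^2\le 882k^2g .\qedhere
\end{equation}
\end{proof}

\section{Profiles in geodesically covered disks}\label{S:distinct}

The following proposition is the only step in the proof of Theorem~\ref{th:disk} that uses the covering hypothesis, or the fact that faces are triangles.

\begin{proposition}\label{pr:distinct}
In a geodesically covered triangulated disk, distinct vertices have distinct profiles.
\end{proposition}

\begin{proof}
Suppose that $x\ne y$ and $f_x=f_y$. Then $d(x,b)-d(y,b)$ takes the same value at all boundary vertices $b$, and by symmetry we may assume that this value is non-negative. Consequently, no shortest path from $y$ to a boundary vertex contains $x$. In particular, $x$ is not a boundary vertex.

Let $P$ be a geodesic arc through $x$, with ends $a$ and $a'$. Let $P'$ be the union of a shortest path from $y$ to $a$ and a shortest path from $y$ to $a'$. Since $P'$ joins $a$ to $a'$ and avoids $x$, the graph $P\cup P'$ contains a cycle $Z$ passing through both edges of $P$ at $x$. Let $xu_0,\dots,xu_m$ be the edges at $x$ in the closed disk bounded by $Z$, listed in their order around $x$, so that $u_0$ and $u_m$ are the neighbors of $x$ on $P$ towards $a$ and $a'$ respectively.

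\begin{claim}
Each $u_i$ is closer than $x$ to at least one of $a$ and $a'$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\lrcorner$}
The edge $xu_i$ lies on a geodesic arc, so it is the first edge of a shortest path $Q$ from $x$ to some boundary vertex $b$. As $b$ is not strictly inside $Z$, the path $Q$ meets $Z$ at a vertex $w\ne x$. Since $w\in P\cup P'$, it lies on a shortest path from $x$ or from $y$ to an end of $P$, say $a$. If this path starts at $y$, the equality case of Lemma~\ref{le:exchange} shows that $w$ also lies on a shortest path from $x$ to $a$. In both cases, we can follow $Q$ up to $w$ and continue to $a$, obtaining a shortest path from $x$ to $a$ through $u_i$.
\end{proof}

Now $u_0$ is closer than $x$ to $a$, and $u_m$ is closer than $x$ to $a'$. By the claim, there is an index $i<m$ such that $u_i$ is closer than $x$ to $a$ and $u_{i+1}$ is closer than $x$ to $a'$. Since $xu_iu_{i+1}$ is a triangle,
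\[
d(a,a')\le \bigl(d(a,x)-1\bigr)+1+\bigl(d(x,a')-1\bigr)<d(a,x)+d(x,a').
\]
This contradicts the fact that $P$ is a shortest path.
\end{proof}

\section{Upper bound for geodesically covered disks}\label{S:count}

It remains to count the profiles. Planarity enters through the next lemma.

\begin{lemma}\label{le:alternation}
There are no vertices $x,y$ and indices $i_1<i_2<i_3<i_4$ such that $f_x-f_y$ is zero at $i_1$ and $i_3$, and positive at $i_2$ and $i_4$.
\end{lemma}

\begin{proof}
Otherwise, take shortest paths from $x$ to $b_{i_1}$ and $b_{i_3}$, and from $y$ to $b_{i_2}$ and $b_{i_4}$. These endpoints alternate along the boundary, so a path from $x$, ending at some $b_i$, meets a path from $y$, ending at some $b_j$. Lemma~\ref{le:exchange} gives $(f_x-f_y)(j)\le (f_x-f_y)(i)=0$, a contradiction.
\end{proof}

\begin{proposition}[cf.~\cite{FMW26}]\label{pr:count}
The vertices of a triangulated disk of perimeter $p$ have at most $p^2-p+1$ distinct profiles.
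\end{proposition}

\begin{proof}
List the distinct profiles in increasing lexicographic order. For each profile $f$ other than the first, let $f^-$ be its predecessor and let $j\ge1$ be the first index at which they differ, so that $f^-(j)<f(j)$. The \define{label} of $f$ is the triple $\bigl(j,f(j-1),f(j)\bigr)$.

\emph{Labels are distinct.} Suppose that $f$ comes before $h$ in the list and has the same label, with first entry $j$. They cannot agree at all of $0,\dots,j$: otherwise $h^-$, which is $f$ or lies between $f$ and $h$, would agree with $h$ at $j$. So the first index $i$ at which they differ satisfies $0<i<j-1$, and $f(i)<h(i)$. Then $h-f^-$ is zero at $0$ and $j-1$, and positive at $i$ and $j$. This contradicts Lemma~\ref{le:alternation}.

\emph{There are few labels.} By the triangle inequality, consecutive values of a profile differ by at most $1$, and its value at $i$ has absolute value at most $\min(i,p-i)$. Fix $j$ and consider a label $\bigl(j,f(j-1),f(j)\bigr)$. The step $f(j)-f(j-1)$ is larger than the corresponding step of $f^-$, so it is $0$ or $1$. Given this step, the label is determined by either of $f(j-1)$ and $f(j)$. The former takes at most $2j-1$ values. The latter takes at most $2(p-j)$ values, because $-(p-j)\le f^-(j)<f(j)\le p-j$. As $j$ runs from $1$ to $p-1$, the minimum of these two numbers runs through $1,3,5,\dots,6,4,2$, that is, once through each of $1,\dots,p-1$. So there are at most $2\bigl(1+\dots+(p-1)\bigr)=p^2-p$ labels.
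\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disk}]
Combine Propositions~\ref{pr:distinct} and~\ref{pr:count}.
\end{proof}

\section{Non-orientable surfaces}\label{S:nonorientable}

Two obstacles to the non-orientable case are pointed out in~\cite[Section~6]{DFM26}. Schrijver's theorem is not known there, and passing to the orientable double cover can create edges that lie on no closed geodesic. Neither affects the proof above, which uses no covering space and only needs pieces of systoles to be shortest inside a disk.

The constant is in fact smaller in this case. A non-orientable surface of genus $g$ has $\chi(S)=2-g$, so~\eqref{eq:faces} gives $N\le 4g$, and the first inequality in~\eqref{eq:edges} gives at most $588k^2g$ edges. For the projective plane, the bound $4k^2$ of~\cite{DFM26} remains better.

\end{document}
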